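\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Db}{\mathrm{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\ptau}{{}^{p}\tau}
\newcommand{\Ob}{\overline{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Lyubeznik numbers for Pfaffian rings via quaternionic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perlman's formula for the Lyubeznik numbers of Pfaffian rings. The space of complex skew-symmetric matrices contains the cone of positive semidefinite quaternionic matrices, and compactly supported cohomology along this cone is an exact functor on perverse sheaves for the rank stratification. The formula follows from two elementary decompositions of semidefinite matrices, one by a diagonal entry and one by the multiplicity of an eigenvalue. No earlier computation of local cohomology or intersection cohomology is used.
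\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$, let $X=X_n$ be the vector space of complex skew-symmetric matrices of size $n$, and put $m=\lfloor n/2\rfloor$ and $d=\binom n2$. The group $\GL=\GL_n(\C)$ acts by $x\mapsto gxg^T$. Its orbits are the sets $O_s$ of matrices of rank $2s$, for $0\leq s\leq m$, and they have dimension
\[
d_s=\binom n2-\binom{n-2s}{2}=s(2n-2s-1).
\]
Let $R^k$ be the local ring of the Pfaffian variety $\Ob_k$ at the origin. With $S=\C[X]$ and $E=H^d_{\{0\}}(S)$, its Lyubeznik numbers \cite{Lyu} and their generating function are given by
\[
H^i_{\{0\}}H^{d-j}_{\Ob_k}(S)\cong E^{\oplus\lambda_{i,j}(R^k)},\qquad L_k(q,w)=\sum_{i,j}\lambda_{i,j}(R^k)\,q^iw^j.
\]
Our purpose is to give a simple proof of the following result, in which $\binom ab_q$ is the Gaussian binomial coefficient.

\begin{theorem}[{Perlman \cite[Theorem 1.2]{Per18}}]\label{main}
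Let $0\leq k<m$. If $n=2m$ and $k=m-1$, then $L_k(q,w)=(qw)^{d-1}$. In all other cases,
\[
L_k(q,w)=
\begin{cases}
\displaystyle\sum_{s=0}^k q^{s(2s+3)}\binom{m-1}{s}_{q^4} w^{k(2k+3)-4s(k-m+1)}\binom{m-s-2}{k-s}_{w^4} & \text{if } n=2m,\\[3ex]
\displaystyle\sum_{s=0}^k q^{s(2s+1)}\binom{m}{s}_{q^4} w^{k(2k+3)-2s(2k-2m+1)}\binom{m-s-1}{k-s}_{w^4} & \text{if } n=2m+1.
\end{cases}
\]
\end{theorem}

We obtain the three cases from one identity. Let $\PP_r$ be the cone of positive semidefinite Hermitian $r\times r$ matrices over the quaternions $\HH$, and let $\PP_r^{\leq l}$ be its subset of matrices of rank at most $l$. Put
\[
f_{r,l}(w)=\sum_i\dim H^i_c(\PP_r^{\leq l})\,w^i,\qquad N=\lfloor (n-1)/2\rfloor .
\]
We will show that
\begin{equation}\label{uniform}
L_k(q,w)=\sum_{s=0}^k (qw)^{d_s}\binom Ns_{q^{-4}} f_{N-s,k-s}(w).
\end{equation}
The binomial coefficient counts cells of a quaternionic Grassmannian, and $f_{r,l}$ is computed by Pascal's rule. For example, $\PP_2^{\leq1}$ is the cone over $\HH\mathrm P^1=S^4$, so $f_{2,1}=w^5$. For $n=5$ this gives $L_1=w^5+(qw)^7(1+q^{-4})$.

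The only earlier proof of Theorem \ref{main} that we know is the one in \cite{Per18}, which builds on the treatment of generic matrices by L\H{o}rincz--Raicu \cite{LR18}. It starts from the composition factors of $H^\bullet_{\Ob_k}(S)$, due to Raicu--Weyman \cite{RW} and recently rederived through parabolic category $\mathcal O$ \cite{Per26}. It also uses the characters of the simple equivariant $\D$-modules, the structure of their category, Ext modules of invariant thickenings, and Bott's theorem. We use none of these. Our inputs are four general facts about sheaves, stated in Section \ref{sheaves}, and linear algebra over $\HH$.

Several of the ideas have precedents. The translation of Lyubeznik numbers into perverse sheaves is taken from \cite{GLS,RSW}. The exact functors of Proposition \ref{exact} are a form of the microlocal stalks used by Braden--Grinberg \cite{BG} to study rank stratifications. Expressing such functors through real cones is familiar for hyperplane arrangements \cite{GGM,FKS}. Filtrations of spaces of Hermitian matrices by eigenvalue multiplicities were studied by Vassiliev and Agrachev \cite{Vas,Agr}, and we claim no novelty for Lemma \ref{pascal}. Finally, \eqref{uniform} has the same shape as the formula for \v Cech--de Rham numbers in \cite[Theorem 1.6(b)]{LR21}. What we add is the reduction of the whole computation to the quaternionic cone, together with the splitting argument of Proposition \ref{stalk}.

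\medskip
\noindent\textbf{Organization.} Section \ref{prelim} collects background. Section \ref{cones} computes cohomology along the cones, and Section \ref{origin} passes from the cones to the origin and proves Theorem \ref{main}. Section \ref{even}, which that proof does not need, recovers the decomposition of local cohomology in \cite[Theorem 1.1]{Per18}.

\section{Preliminaries}\label{prelim}

\subsection{Gaussian binomial coefficients and quaternionic matrices}\label{quat}

We set $\binom ab_q=0$ unless $0\leq b\leq a$. We use the identities
\begin{equation}\label{binom}
\binom ab_q=\binom{a-1}{b}_q+q^{a-b}\binom{a-1}{b-1}_q\quad(a\geq1),\qquad\qquad \binom ab_{q^{-1}}=q^{-b(a-b)}\binom ab_q .
\end{equation}
By its Schubert cell decomposition, the Grassmannian $\Gr(s,\HH^N)$ is simply connected and has Poincar\'e polynomial $\binom Ns_{t^4}$.

For a quaternionic matrix $A$, let $\rho(A)$ be the complex matrix obtained by replacing each entry $a+b\mathbf j$ by $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. The map $\rho$ is multiplicative and doubles ranks. Let $J_r$ be the block sum of $r$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. If $A$ has size $r\times r'$ and conjugate transpose $A^*$, then $\rho(A^*)J_r=J_{r'}\rho(A)^T$, as one checks entry by entry. Hence $\rho(A)J_r$ is skew-symmetric when $A$ is Hermitian.

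For $r\leq m$ we identify a Hermitian $r\times r$ matrix $A$ with the point $\rho(A)J_r\oplus0$ of $X$. Thus $A\in O_s$ exactly when $A$ has rank $s$ over $\HH$. For $s+r\leq m$ we define the closed subset
\[
C_{s,r}=\{I_s\oplus A\mid A\in\PP_r\}\subseteq X .
\]
Here $\PP_0$ is a point. Note that $C_{s,r}\cap\Ob_k\cong\PP_r^{\leq k-s}$.

\subsection{Constructible sheaves}\label{sheaves}

Sheaves have coefficients in $\C$ and are taken in the classical topology. Let $\Db(X)$ be the derived category of bounded complexes whose cohomology sheaves restrict to local systems of finite rank on each orbit. It is stable under Verdier duality $\DD$ and under perverse truncation. For a locally closed semialgebraic set $T\subseteq X$ and $F\in\Db(X)$, put
\[
h(T,F)=\sum_i\dim H^i_c(T,F)\,t^i .
\]
We use the following standard facts.

\smallskip
\noindent\textbf{(A) The Riemann--Hilbert correspondence} \cite[Chapter 7]{HTT}. The de Rham functor is an equivalence from regular holonomic complexes of $\D$-modules to algebraically constructible complexes. It takes cohomology modules to perverse cohomology, $S$ to $\C_X[d]$, and $E$ to $\C_{\{0\}}$, and it commutes with $R\Gamma_Z$ for closed subvarieties $Z$.

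Since $R\Gamma_Z\C_X[2d]=\DD\C_Z$, the module $H^{d-j}_{\Ob_k}(S)$ corresponds to $\DD F_j$, where
\[
F_j=\pH^j(\C_{\Ob_k})\in \Db(X).
\]
Duality exchanges stalks and costalks, so
\begin{equation}\label{RH}
\lambda_{i,j}(R^k)=\dim H^{-i}(\{0\},F_j).
\end{equation}

\smallskip
\noindent\textbf{(B) Transverse restriction} \cite[\S10.3]{KS}. If $F\in\Db(X)$ is perverse and $\Sigma\subseteq X$ is a complex submanifold of codimension $c$ transverse to all orbits, then $F|_\Sigma[-c]$ is perverse.

\smallskip
\noindent\textbf{(C) The Fourier--Sato transform} \cite[\S3.7, Propositions 3.7.12 and 10.3.18]{KS}. Let $V$ be a complex vector space. There is an equivalence $F\mapsto F^\wedge$ from conic complexes on $V$ (those with cohomology locally constant along open rays) to conic complexes on $V^*$, compatible with linear group actions. If $F$ is perverse, so is $F^\wedge[\dim V]$. If $U\subseteq V^*$ is a nonempty open convex cone with polar $\gamma=\{x\mid \operatorname{Re}\langle x,y\rangle\geq0\text{ for all }y\in U\}$, then
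\[
H^i(U,F^\wedge)\cong H^i_\gamma(V,F).
\]

\smallskip
\noindent\textbf{(D) Homotopy invariance} \cite[Proposition 2.7.8]{KS}. Let $B$ be a product of intervals and let $T$ be locally compact. A bounded complex on $B\times T$ whose cohomology is locally constant on each $B\times\{\tau\}$ is naturally the pullback of its restriction to any $\{b\}\times T$.

This applies to $\phi^*F$ whenever $F\in\Db(X)$ and $\phi:B\times T\to X$ is a continuous map such that the rank of $\phi(b,\tau)$ does not depend on $b$. Suppose that $\phi$ is also a homeomorphism onto a locally closed set $Y$. The K\"unneth formula then gives, naturally in $F$,
\begin{equation}\label{product}
H^i_c(Y,F)\cong
\begin{cases}
H_c^{i-e}(\phi(\{b\}\times T),F)&\text{if }B\cong\R^e,\\
0&\text{if $B$ is a half-open interval.}
\end{cases}
\end{equation}
Applying (D) to a path from $1$ to $g$ in $\GL$ also gives a natural isomorphism $g^*F\cong F$.

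\section{Cohomology along cones of positive semidefinite matrices}\label{cones}

In this section we compute $H^\bullet_c(C_{s,N-s},F_j)$. We first show that cohomology along the largest cones $C_{s,m-s}$ commutes with perverse cohomology. This lets us replace $F_j$ by the constant sheaf on $\Ob_k$.

\subsection{Exactness}
The next statement is also valid for $n\leq1$, when $X$ is a point.

\begin{proposition}\label{exact}
If $F\in\Db(X)$ is perverse and $0\leq s\leq m$, then $H^i_c(C_{s,m-s},F)=0$ for $i\neq-d_s$. Consequently, for every $F\in\Db(X)$, the maps $F\leftarrow\ptau_{\leq j}F\to\pH^j(F)[-j]$ induce an isomorphism
\begin{equation}\label{commute}
H_c^{j-d_s}(C_{s,m-s},F)\cong H_c^{-d_s}(C_{s,m-s},\pH^j(F)).
\end{equation}
\end{proposition}

\begin{proof}
The second assertion follows from the first by the truncation triangles. To prove the first, begin with $s=0$. Identify $X^*$ with $X$ by the pairing $\tr(xy)$; the dual action of $\GL$ has the same orbits. The closed convex cone $\PP_m$ contains no line, so it is the polar of the nonempty open convex cone
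\[
U=\{y\in X\mid \operatorname{Re}\tr(xy)>0\text{ for all }0\neq x\in\PP_m\}.
\]

We claim that $U\subseteq O_m$. If $y\notin O_m$, then $\dim\ker y\geq n-2m+2$, so $y$ kills a nonzero vector $v\in\C^{2m}\subseteq\C^n$. Choose a column $u\in\HH^m$ such that $v$ is the first column of $\rho(u)$, and call the second column $v'$. The nonzero element $uu^*$ of $\PP_m$ is the point
\[
x=\rho(u)J_1\rho(u)^T=vv'^T-v'v^T
\]
of $X$. Since $\tr(xy)=2v'^Tyv=0$, we have $y\notin U$, which proves the claim.

Let $G=(\DD F)^\wedge$. By (C), $G[d]$ is perverse, so $G$ is a local system in degree zero on a dense open set. The largest open set with this property is $\GL$-stable, because $g^*\DD F\cong\DD F$ for all $g$. It therefore contains $O_m$, and hence the convex set $U$. By Verdier duality and (C),
\[
H^i_c(\PP_m,F)^*\cong H^{-i}_{\PP_m}(X,\DD F)\cong H^{-i}(U,G),
\]
and the last group vanishes for $i\neq0$.

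For general $s$, consider the slice $\Sigma=\{J_s\oplus y\mid y\in X_{n-2s}\}$, which has codimension $d_s$. The tangent space to the orbit of $x\in\Sigma$ consists of the matrices $ax+xa^T$. Taking $a$ supported in the first $2s$ columns produces every skew-symmetric matrix with zero lower right block, so $\Sigma$ is transverse to the orbits. By (B), $F|_\Sigma[-d_s]$ is a perverse object of $\Db(X_{n-2s})$. As $C_{s,m-s}$ corresponds to $\PP_{m-s}\subseteq X_{n-2s}$, the case $s=0$ applies.
\end{proof}

\subsection{The Schur complement}
Let $r\geq1$. The matrices in $\PP_r$ whose last diagonal entry vanishes form the closed subset $\PP_{r-1}\oplus0$. Completing the square shows that its complement is parametrized homeomorphically by
\begin{equation}\label{schur}
(\R_{>0}\times\HH^{r-1})\times\PP_{r-1}\ni(a,b,A)\longmapsto
\begin{pmatrix}I&b\\0&1\end{pmatrix}
\begin{pmatrix}A&0\\0&a\end{pmatrix}
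\begin{pmatrix}I&0\\b^*&1\end{pmatrix}.
\end{equation}
This matrix has rank $1+\operatorname{rank}A$, and $\R_{>0}\times\HH^{r-1}\cong\R^{4r-3}$. Use this to decompose $C_{s,r}$. The slice $a=1$, $b=0$ of the open part is $\{I_s\oplus A\oplus1\}$, a $\GL$-translate of $C_{s+1,r-1}$. By \eqref{product} we get a long exact sequence, natural in $F\in\Db(X)$:
\begin{equation}\label{les}
\cdots\longrightarrow H_c^{i-(4r-3)}(C_{s+1,r-1},F)\overset{\alpha}{\longrightarrow}H^i_c(C_{s,r},F)\longrightarrow H^i_c(C_{s,r-1},F)\longrightarrow\cdots .
\end{equation}

\begin{lemma}\label{pascal}
For $r\geq1$ and $l\in\mathbb Z$ we have
\[
f_{r,l}(w)=w^{l(2l+3)}\binom{r-1}{l}_{w^4}.
\]
If $l<r$, then the restriction map $H^\bullet_c(\PP_r^{\leq l})\to H^\bullet_c(\PP_{r-1}^{\leq l})$ is surjective.
\end{lemma}

\begin{proof}
The space $\PP_1^{\leq l}$ is empty for $l<0$, a point for $l=0$, and a closed half-line for $l>0$. This settles $r=1$.

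Let $r\geq2$. By \eqref{schur}, $\PP_r^{\leq l}$ is the disjoint union of the closed set $\PP_{r-1}^{\leq l}$ and the open set $\R^{4r-3}\times\PP_{r-1}^{\leq l-1}$. By induction, both have compactly supported cohomology only in degrees congruent to $l$ modulo $2$. The connecting maps therefore vanish, so restriction is surjective and
\[
f_{r,l}=f_{r-1,l}+w^{4r-3}f_{r-1,l-1}=w^{l(2l+3)}\left(\binom{r-2}{l}_{w^4}+w^{4(r-1-l)}\binom{r-2}{l-1}_{w^4}\right).
\]
Now apply \eqref{binom}.
\end{proof}

\begin{proposition}\label{values}
Let $0\leq k<m$ and $0\leq s\leq N$. For all $j$,
\[
H^i_c(C_{s,N-s},F_j)\cong
\begin{cases}
H_c^{j-d_s}(\PP_{N-s}^{\leq k-s})&\text{if }i=-d_s,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
If $n$ is odd, then $N=m$ and this is Proposition \ref{exact}.

Let $n$ be even, and put $r=m-s$. Then $N-s=r-1$ and $d_{s+1}-d_s=4r-3$. Consider \eqref{les} for $F=F_j$. By Proposition \ref{exact}, the source and target of $\alpha$ vanish unless $i=-d_s$. In that degree, \eqref{commute} and the naturality of \eqref{les} identify $\alpha$ with the corresponding map for the constant sheaf,
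\[
\alpha:H_c^{j-d_{s+1}}(C_{s+1,r-1},\C_{\Ob_k})\longrightarrow H_c^{j-d_s}(C_{s,r},\C_{\Ob_k}).
\]
Since $k-s<r$, Lemma \ref{pascal} shows that all the restriction maps in \eqref{les} are surjective for $F=\C_{\Ob_k}$. So the displayed map is injective, with cokernel $H_c^{j-d_s}(\PP_{r-1}^{\leq k-s})$. The sequence \eqref{les} for $F_j$ now gives the result.
\end{proof}

\section{Stalks at the origin and Lyubeznik numbers for Pfaffian rings}\label{origin}

Throughout this section, $X'=X_{2N}\subsetneq X$ is the upper left block, and $\|A\|$ is the largest eigenvalue of a positive semidefinite matrix $A$. Consider the compact set
\[
K=\{A\in\PP_N\mid \|A\|\leq1\}\subseteq X'.
\]
Let $K_s\subseteq K$ be the locus where $\ker(I-A)$ has dimension $s$ over $\HH$. The sets $K_{\geq s}=\bigcup_{s'\geq s}K_{s'}$ are closed. We compute the stalk at the origin in two steps:
\begin{enumerate}
\item we identify it with cohomology on $K$, and find the contribution of each $K_s$;
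\item we use perverse truncation on $X'$ to show that these contributions do not cancel.
\end{enumerate}

\begin{lemma}\label{pieces}
Let $G\in\Db(X')$. Then $h(K,G)=h(\{0\},G)$. If $H^\bullet_c(C_{s,N-s},G)$ is nonzero in at most one degree, then
\[
h(K_s,G)=\binom Ns_{t^4}\,h(C_{s,N-s},G).
\]
\end{lemma}

\begin{proof}
Scaling identifies $K\setminus\{0\}$ with $(0,1]\times\{\|A\|=1\}$, so the first claim follows from \eqref{product}.

Let $\pi:K_s\to\Gr(s,\HH^N)$ send $A$ to $\ker(I-A)$. Its fiber over $\HH^s\oplus0$ is
\[
T=\{I_s\oplus A\mid A\in\PP_{N-s},\ \|A\|<1\}.
\]
This is open in $C_{s,N-s}$, with complement $[1,\infty)\times\{\|A\|=1\}$. Hence $H_c^\bullet(T,G)=H_c^\bullet(C_{s,N-s},G)$ by \eqref{product}.

Over a small coordinate box $B$ in the Grassmannian, choose quaternionic unitary matrices $u(b)$, continuous in $b$, that take $\HH^s\oplus0$ to $b$. The map $(b,A)\mapsto u(b)Au(b)^*$ is a homeomorphism $B\times T\to\pi^{-1}(B)$ and preserves the rank of $A$. By (D), each $R^i\pi_!(G|_{K_s})$ is a local system with fiber $H^i_c(T,G)$. It is constant, since the Grassmannian is simply connected. The Leray spectral sequence has at most one nonzero row, and the formula follows.
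\end{proof}

\begin{proposition}\label{stalk}
Let $F\in\Db(X)$, and suppose that $H^i_c(C_{s,N-s},F)=0$ for all $0\leq s\leq N$ and $i\neq-d_s$. Then
\[
h(\{0\},F)=\sum_{s=0}^N\binom Ns_{t^4}\,h(C_{s,N-s},F).
\]
\end{proposition}

\begin{proof}
Put $G=F|_{X'}$. It suffices to show that restriction $H^\bullet(K,G)\to H^\bullet(K_{\geq a},G)$ is surjective for each $a$. Indeed, the maps $H^\bullet(K_{\geq s},G)\to H^\bullet(K_{\geq s+1},G)$ are then surjective too, with kernels $H^\bullet_c(K_s,G)$. Hence $h(K,G)=\sum_s h(K_s,G)$, and Lemma \ref{pieces} gives the formula.

The orbits of $X'$ have dimensions $d'_s=d_s-cs$, where $c=2(n-2N)>0$. The hypothesis says that $H_c^{j-d'_s}(C_{s,N-s},G)=0$ unless $j=-cs$. Consider the truncation triangle on $X'$
\[
G'\longrightarrow G\longrightarrow G''\overset{+1}{\longrightarrow},\qquad G'=\ptau_{\leq-ca}G,\quad G''=\ptau_{>-ca}G .
\]
Apply \eqref{commute} on $X'$, where $N$ plays the role of $m$. It shows that $H_c^{j-d'_s}(C_{s,N-s},G')$ agrees with the group for $G$ when $j\leq-ca$ and is zero otherwise. The same holds for $G''$ with the range $j>-ca$. Thus
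\[
H_c^\bullet(C_{s,N-s},G')=0\quad\text{for }s<a,\qquad\qquad H_c^\bullet(C_{s,N-s},G'')=0\quad\text{for }s\geq a .
\]
By Lemma \ref{pieces}, the same vanishing holds on $K_s$. Therefore $H_c^\bullet(K\setminus K_{\geq a},G')=0$ and $H^\bullet(K_{\geq a},G'')=0$, so both maps in
\[
H^\bullet(K,G')\longrightarrow H^\bullet(K_{\geq a},G')\longrightarrow H^\bullet(K_{\geq a},G)
\]
are isomorphisms. Their composite factors through $H^\bullet(K,G)$, which proves the surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{values} and \ref{stalk} give
\[
h(\{0\},F_j)=\sum_{s=0}^N t^{-d_s}\binom Ns_{t^4}\dim H_c^{j-d_s}(\PP_{N-s}^{\leq k-s}).
\]
We have $k\leq N$, and the terms with $s>k$ vanish. Set $t=q^{-1}$, multiply by $w^j$, and sum over $j$. By \eqref{RH}, the result is \eqref{uniform}.

The equality $k=N$ holds only when $n=2m$ and $k=m-1$. In that case, since $f_{0,0}=1$ and $f_{r,r}=0$ for $r\geq1$, we get $L_k=(qw)^{d_{m-1}}=(qw)^{d-1}$.

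If $k<N$, then Lemma \ref{pascal} and \eqref{binom} turn the $s$-th term of \eqref{uniform} into
\[
q^{d_s-4s(N-s)}\binom Ns_{q^4}\,w^{d_s+(k-s)(2k-2s+3)}\binom{N-s-1}{k-s}_{w^4}.
\]
The exponent of $q$ is $s(2s+2n-4N-1)$, and that of $w$ is $k(2k+3)+2s(n-2k-2)$. Substituting $(n,N)=(2m,m-1)$ and $(n,N)=(2m+1,m)$ gives the two stated formulas.
\end{proof}

\section{The structure of local cohomology for even-sized matrices}\label{even}

In \cite{Per18}, the even case of Theorem \ref{main} is deduced from a decomposition of the local cohomology modules. We did not need it, but it follows from the same tools. Let $S_{\mathrm{Pf}}$ be the localization of $S$ at the Pfaffian.

\begin{proposition}[{cf.\ \cite[Theorem 1.1]{Per18}}]
Let $n=2m$ and $k<m$. The $\D$-submodules of $S_{\mathrm{Pf}}$ form a chain, and each $H^j_{\Ob_k}(S)$ is a direct sum of quotients of $S_{\mathrm{Pf}}$.
\end{proposition}

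\begin{proof}
We work with $\GL$-equivariant perverse sheaves. The functors $\mu_s=H_c^{-d_s}(C_{s,m-s},-)$ are exact. If $F$ has support $\Ob_s$, then $\mu_s(F)$ is its nonzero generic stalk. Hence the $\mu_s$ together detect zero objects and inclusions between subobjects.

Let $\iota:O_m\to X$ be the inclusion and let $\Pi=\iota_!\C[d]$, so that $\DD\Pi$ corresponds to $S_{\mathrm{Pf}}$. As $\Pi$ vanishes on each $C_{s,m-s-1}$, the maps $\alpha:\mu_{s+1}\to\mu_s$ of \eqref{les} identify every $\mu_s(\Pi)$ with $\mu_m(\Pi)=\C$. A subobject of $V\otimes\Pi$, for $V$ a finite-dimensional vector space, is thus determined by a chain of subspaces $V_m\subseteq\dots\subseteq V_0\subseteq V$. In particular the subobjects of $\Pi$ are totally ordered. In a basis of $V$ adapted to the chain, the coordinate projections preserve every $V_s$, and hence the subobject. So every subobject of $V\otimes\Pi$ is a direct sum of subobjects of $\Pi$.

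By (A), it remains to embed $F_j$ in a sum of copies of $\Pi$. Let $F$ be $F_j$ or $\Pi$. The maps $\alpha$ are injective on $F$ (for $F_j$, see the proof of Proposition \ref{values}), so $\mu_0$ kills no nonzero subobject of $F$. By (C), $\Theta=(\DD\,\cdot\,)^\wedge[d]$ is an exact anti-equivalence. By the proof of Proposition \ref{exact}, it turns $\dim\mu_0$ into generic rank. Hence $\Theta F$ has no nonzero quotient supported on $\Ob_{m-1}$, and $\iota_!\iota^*\Theta F\to\Theta F$ is surjective. The stabilizer $\mathrm{Sp}_n(\C)$ of a point of $O_m$ is connected, so the source is $\Pi^{\oplus e}$ with $e=\dim\mu_0(F)$. For $F=\Pi$, comparing lengths gives $\Pi\cong\Theta\Pi$. For $F=F_j$ we then obtain a surjection $\Theta\Pi^{\oplus e}\to\Theta F_j$, that is, an embedding $F_j\hookrightarrow\Pi^{\oplus e}$.
\end{proof}

\begin{thebibliography}{GGM85}

\bibitem[Agr11]{Agr} A.~Agrachev. On the space of symmetric operators with multiple ground states. arXiv:1107.3010, 2011.

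\bibitem[BG99]{BG} T.~Braden and M.~Grinberg. Perverse sheaves on rank stratifications. \emph{Duke Math. J.}, 96:317--362, 1999.

\bibitem[FKS17]{FKS} M.~Finkelberg, M.~Kapranov, and V.~Schechtman. Fourier transform on hyperplane arrangements. arXiv:1712.07432, 2017.

\bibitem[GGM85]{GGM} A.~Galligo, M.~Granger, and Ph.~Maisonobe. $\D$-modules et faisceaux pervers dont le support singulier est un croisement normal. \emph{Ann. Inst. Fourier}, 35:1--48, 1985.

\bibitem[GLS98]{GLS} R.~Garc\'ia L\'opez and C.~Sabbah. Topological computation of local cohomology multiplicities. \emph{Collect. Math.}, 49:317--324, 1998.

\bibitem[HTT08]{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki. \emph{D-modules, perverse sheaves, and representation theory}. Progress in Mathematics 236, Birkh\"auser, 2008.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira. \emph{Sheaves on manifolds}. Grundlehren der mathematischen Wissenschaften 292, Springer, 1990.

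\bibitem[LR18]{LR18} A.~C. L\H{o}rincz and C.~Raicu. Iterated local cohomology groups and Lyubeznik numbers for determinantal rings. arXiv:1805.08895, 2018.

\bibitem[LR21]{LR21} A.~C. L\H{o}rincz and C.~Raicu. Borel--Moore homology of determinantal varieties. arXiv:2110.08197, 2021.

\bibitem[Lyu93]{Lyu} G.~Lyubeznik. Finiteness properties of local cohomology modules (an application of D-modules to commutative algebra). \emph{Invent. Math.}, 113:41--55, 1993.

\bibitem[Per18]{Per18} M.~Perlman. Lyubeznik numbers for Pfaffian rings. arXiv:1809.06745, 2018.

\bibitem[Per26]{Per26} M.~Perlman. Local cohomology with Schubert support on compact Hermitian symmetric spaces. arXiv:2609.22960, 2026.

\bibitem[RSW18]{RSW} T.~Reichelt, M.~Saito, and U.~Walther. Dependence of Lyubeznik numbers of cones of projective schemes on projective embeddings. arXiv:1803.07448, 2018.

\bibitem[RW16]{RW} C.~Raicu and J.~Weyman. Local cohomology with support in ideals of symmetric minors and Pfaffians. \emph{J. Lond. Math. Soc. (2)}, 94:709--725, 2016.

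\bibitem[Vas03]{Vas} V.~A. Vassiliev. Spaces of Hermitian operators with simple spectra and their finite-order cohomology. \emph{Mosc. Math. J.}, 3:1145--1165, 2003.

\end{thebibliography}

\end{document}
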